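# A determinant formula and the exact range of completeness for the fermionic basis of the XXZ chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boos, Jimbo, Miwa and Smirnov proved that the fermionic monomials form a basis of the quasi-local operators of the homogeneous XXZ chain when $q$ is generic and $q^\alpha$ is an indeterminate. We show that the monomials are Laurent polynomials in $q^\alpha$, and we compute the determinant of the fermionic basis for every length and every spin. For every $q\ne0,\pm1$, roots of unity included, the monomials are complete if and only if $q^{2\alpha}\notin q^{2\mathbb Z}$. The determinant formula extends to inhomogeneous chains with arbitrary coincidences among the inhomogeneities, and to the twisted XXX chain.

## 1. Introduction

Put $y=q^\alpha$ and $S(0)=\frac12\sum_{j\le0}\sigma^3_j$. Let $\mathcal W^s$ be the space of quasi-local operators $(yq^{-s})^{2S(0)}\mathcal O$, where $\mathcal O$ is local of spin $s$. Put $\mathcal W=\bigoplus_s\mathcal W^s$ and $\Omega=y^{2S(0)}$. We identify the operators for which $\mathcal O$ is supported in $[1,n]$ with
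$$E_n=\operatorname{End}(V_1\otimes\dots\otimes V_n)=\bigoplus_sE_n^s,\qquad V_j=\mathbb C^2,\qquad d_n^s:=\dim E_n^s=\binom{2n}{n+s}.$$
Entries and determinants always refer to the basis of matrix units.

Boos, Jimbo, Miwa, Smirnov and Takeyama [2] constructed creation operators $\mathbf t_p^*,\mathbf b_p^*,\mathbf c_p^*$ $(p\ge1)$ on $\mathcal W$, of spins $0,1,-1$. The operator $\mathbf t_1^*/2$ is the shift by one site. Set
$$\mathcal F=\mathbb Q[(\mathbf t_1^*)^{\pm1},\mathbf t_2^*,\dots]\otimes\Lambda[\mathbf b_p^*,\mathbf c_p^*:p\ge1],\qquad \pi(\phi)=\phi\,\Omega\quad(\phi\in\mathcal F).$$
The images under $\pi$ of the monomials of $\mathcal F$ are the *fermionic monomials*. Their expectation values are determinants [4], which is why their completeness matters.

### Previous results

For generic inhomogeneities, a fermionic basis was obtained in [2]. The homogeneous case is the following theorem.

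**Theorem 0** (Boos–Jimbo–Miwa–Smirnov [1]). *Let $q$ be generic and $y$ an indeterminate. Then the fermionic monomials are linearly independent. There are explicit sets $\mathcal B_n^s\subset\mathcal F$, independent of $q$ and $y$, such that $\pi(\mathcal B_n^s)$ is a basis of $E_n^s$.*

Here $\mathcal B_n=\bigcup_s\mathcal B_n^s$ consists of the elements $\overline{\mathbf b}_M\mathbf c_N(B_J)$ of [1], rewritten using the commutation relations. The proof in [1] assumes that the fermionic creation operators anticommute, which Jimbo, Miwa and Smirnov later proved [5].

To my knowledge this is still the strongest completeness theorem, and it is the one quoted in the review [8]. Its proof specializes an auxiliary statement to $q=\sqrt{-1}$, and it does not identify the exceptional values of $q$ or $\alpha$. Expansions in the fermionic basis have been computed for small lengths; see [7, 8].

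### New results

Put $\langle k\rangle=yq^{-k}-y^{-1}q^k$. For $n\ge1$, $|s|\le n$ and $k\in\mathbb Z$ define
$$e_k(n,s)=\sum_{h\ge \ell}\binom{2n-1}{n+h},\qquad \ell=\begin{cases}\max(|k-s|,|s|)&k\text{ even},\\ \max(|k-s|,|s+1|)&k\text{ odd},\end{cases}$$
$$\Gamma_n^s=\bigl(y^{-s}q^{s(s+1)/2}\bigr)^{d_n^s}\prod_{k\in\mathbb Z}\langle k\rangle^{e_k(n,s)}.$$
Note that $e_k(n,s)>0$ exactly when $\ell\le n-1$.

**Theorem 1.**

(a) *The entries of every fermionic monomial lie in $\mathbb Q[q^{\pm1},y^{\pm1},(q^2-1)^{-1}]$.*

(b) *Up to a nonzero rational constant,*
$$\det\pi(\mathcal B_n^s)=(q-q^{-1})^{-n(n-1)d_{n-1}^s}\,\Gamma_n^s .$$

For example, $\Gamma_2^0=\langle-1\rangle\langle0\rangle^4\langle1\rangle$ and $\Gamma_3^0=\langle-2\rangle\langle-1\rangle^6\langle0\rangle^{16}\langle1\rangle^6\langle2\rangle$.

The formulas defining $\mathbf b^*$ and $\mathbf c^*$ have denominators $\langle k\rangle$. Part (a) says that these cancel in the monomials, which therefore make sense for every $\alpha$.

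**Theorem 2.** *Let $q,y\in\mathbb C^\times$ with $q^2\ne1$.*

(a) *The family $\pi(\mathcal B_n)$ is a basis of $E_n$ if and only if $y^2\ne q^{2k}$ for $-2n+1\le k\le2n-2$. The family $\pi(\mathcal B_n^0)$ is a basis of $E_n^0$ if and only if $y^2\ne q^{2k}$ for $|k|\le n-1$.*

(b) *If $y^2\notin q^{2\mathbb Z}$, the fermionic monomials form a basis of $\mathcal W$.*

(c) *If $y^2\in q^{2\mathbb Z}$, the monomials of spin $0$ are linearly dependent, and they do not span $\mathcal W^0$.*

These results come from a formula for inhomogeneous chains. Let $\mathsf o,\mathsf t,\mathsf b,\mathsf c$ be letters of spins $0,0,1,-1$, and let $s(w)$ be the total spin of a word $w$. Take inhomogeneities $\xi_1,\dots,\xi_n$, put $x_j=\xi_j^2$, and set
$$\mathcal A_n=\mathbb Q\bigl[q^{\pm1},y^{\pm1},\xi_j^{\pm1},(x_i-q^2x_j)^{-1}\ (i\ne j)\bigr].$$
In §4 we attach to each word $w$ of length $n$ an element $H_w\in E_n$. It is a divided difference of a product of creation operators.

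**Theorem 3.** *The entries of $H_w$ lie in $\mathcal A_n$. With $\epsilon=(2s+1)d_{n-1}^{s+1}-(2s-1)d_{n-1}^{s-1}$,*
$$\det(H_w)_{s(w)=s}=\pm\frac{2^{\,n(d_n^s-d_{n-1}^s)}\,(\xi_1\cdots\xi_n)^{\epsilon}\;\Gamma_n^s}{\prod_{i<j}\bigl((x_i-q^2x_j)(x_i-q^{-2}x_j)\bigr)^{d_{n-1}^s}}.$$

So the criteria of Theorem 2(a) hold for the $H_w$ whenever $x_i\ne q^2x_j$ for $i\ne j$, however the $x_j$ coincide. The isotropic point is reached by rescaling.

**Theorem 4.** *Put $q^2=1+\hbar$ and $x_j=1+\hbar\lambda_j$, with $q,\xi_j\to1$ as $\hbar\to0$. Assume $\lambda_i-\lambda_j\ne\pm1$ and fix $y\in\mathbb C^\times$. After multiplication by the powers of $\hbar$ given in §8, the $H_w$ have limits as $\hbar\to0$. The limits form a basis of $E_n$ if and only if $y^2\ne1$.*

The main step is to compute the determinant of the map that adds one site, as a rational function of the new spectral parameter. The commutation relations supply its zeros, and a rank bound limits its poles. These data exactly match its behaviour at $0$ and $\infty$.

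## 2. The operators

We recall the construction of [2]. As in [1], we use the rational operators, not the modified ones of [6]. We omit the overall factors $\zeta^{\pm\alpha}$.

Until we specialize them, $q,y,\zeta,\xi_j$ are indeterminates. Put $\mathbb K=\mathbb Q(q,y)$, $z=\zeta^2$ and $[u]=u-u^{-1}$. We embed $E_m$ in $E_{m+1}$ by $X\mapsto X\otimes1$. With $S=\frac12\sum_{j=1}^m\sigma_j^3$, an element $X\in E_m$ has spin $r$ if $[S,X]=rX$.

The matrix $R(\zeta)$ fixes $v_+\otimes v_+$ and $v_-\otimes v_-$. On the other two basis vectors it acts by
$$\frac1{[q\zeta]}\begin{pmatrix}[\zeta]&[q]\\ [q]&[\zeta]\end{pmatrix}.$$
Thus $R(1)$ is the flip $P$, $R(\zeta)^{-1}=R(\zeta^{-1})$, and $R(0)=q^{(1-\sigma^3\otimes\sigma^3)/2}$. The residue of $R$ at $\zeta=q^{-1}$ is a multiple of $1-P$.

The oscillator algebra has the relations
$$[D,\mathbf a]=-\mathbf a,\qquad [D,\mathbf a^*]=\mathbf a^*,\qquad \mathbf a\mathbf a^*=1-q^{2D+2},\qquad \mathbf a^*\mathbf a=1-q^{2D}.$$
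Its trace satisfies $\operatorname{Tr}_A\mu^{2D}=(1-\mu^2)^{-1}$ and vanishes on monomials with unequal numbers of $\mathbf a$ and $\mathbf a^*$. Put $L(\zeta)=M(\zeta)q^{-\sigma^3D}$, where
$$M=\begin{pmatrix}1-zq^{2D+2}&-\zeta\mathbf a\\-\zeta\mathbf a^*&1\end{pmatrix},\qquad M^{-1}=\frac1{1-z}\begin{pmatrix}1&\zeta\mathbf a\\ \zeta\mathbf a^*&1-zq^{2D}\end{pmatrix}.\tag{1}$$
With an auxiliary space $V_a=\mathbb C^2$, define
$$T_a=R_{am}(\zeta/\xi_m)\cdots R_{a1}(\zeta/\xi_1),\qquad T_A=L_{m}(\zeta/\xi_m)\cdots L_{1}(\zeta/\xi_1),\qquad \mathbb T_a^\eta X=T_a\eta^{\sigma_a^3}XT_a^{-1}.$$
For a function $F(\zeta)$, write $F^\pm(\zeta)=y^{\pm1}F(q^{\pm1}\zeta)$.

Let $X\in E_m^r$. Put $\eta=yq^{-r-1}$, $\mathbb T_a=\mathbb T_a^\eta$, and
$$Q=\zeta^{-2r-1}\operatorname{Tr}_A\bigl(T_A\eta^{2D}q^{-2S}XT_A^{-1}\bigr)\in E_m^r,\qquad K=\operatorname{Tr}_a(\sigma_a^+\mathbb T_aQ)\in E_m^{r+1}.$$
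The function $Q$ is odd in $\zeta$. The function $K$ is rational in $z$, and apart from $0$ and $\infty$ it has only simple poles, at $x_j$ and $q^{\pm2}x_j$. Let $\psi(u)=\frac{u+1}{2(u-1)}$. There is a unique decomposition
$$K=\bar C+C^++C^-+f^+-f^-\tag{2}$$
in which $\bar C=\sum_j\bar C_j\psi(z/x_j)$, $C=\sum_jC_j\psi(z/x_j)$ and $f=\sum_jf_j\psi(z/x_j)+f_{\rm L}$, with $f_{\rm L}$ a Laurent polynomial in $z$. All these quantities are linear in $X$.

Let $\mathbb J$ be conjugation by $\sigma^1$ on all sites, including $a$. For a linear map $\mathbf x$, define $\tilde{\mathbf x}$ on spin $r$ by
$$\tilde{\mathbf x}=q^{-1}\langle2r-1\rangle\,\mathbb J\circ\mathbf x|_{y\to1/y}\circ\mathbb J .$$
Define four maps $g_a^v(\zeta):E_m\to E_m\otimes\operatorname{End}V_a$ by setting, for $X\in E_m^r$,
$$\begin{aligned}
g_a^{\mathsf o}X&=X,\qquad g_a^{\mathsf t}X=2\,\mathbb T_a^{yq^{-r}}X,\qquad g_a^{\mathsf c}=\tilde g_a^{\mathsf b},\\
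g_a^{\mathsf b}X&=f^++f^--2\,\mathbb T_af+\sigma_a^+(Q^+-Q^-)-[\sigma_a^+,\mathbb T_aQ].
\end{aligned}\tag{3}$$
Replacing $\zeta$ by $-\zeta$ conjugates $g_a^vX$ by $\sigma_a^3$. We call this *parity*. The creation operators on $E_m$ are $v_m^*(z)=\frac12\operatorname{Tr}_ag_a^v(\zeta)$. In particular, $\mathsf o_m^*$ is the identity.

To compare with [2], note that $g_a^{\mathsf b}$ is twice the operator $\mathbf g$ of its Lemma 3.7. That operator is written using the monodromy matrix made triangular by $F=1-\mathbf a\sigma^+$, whose diagonal entries give $Q^\pm$. The form (3) results from the identity $\sigma^3-\mathbf a\sigma^+=\frac12(\sigma^3+F^{-1}\sigma^3F)$.

We use the following known facts. They are identities of rational functions, so they hold over $\mathbb K$.

**(K1) Baxter's equation** [2, 3]. We have $\operatorname{Tr}_a\mathbb T_aQ=Q^++Q^-$.

**(K2) $R$-symmetry** [2, 3]. Conjugation by $P_{i,i+1}R_{i,i+1}(\xi_i/\xi_{i+1})$ intertwines each map above with the same map for $\xi_i\leftrightarrow\xi_{i+1}$. This is a consequence of the Yang–Baxter equation.

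**(K3) Reduction** [2, Lemma 3.7]. For $X\in E_m$ and $l\ge m$,
$$v_l^*(z)X=\tfrac12\operatorname{Tr}_a\bigl(U\,(g_a^vX)\,U^{-1}\bigr),\qquad U=R_{al}(\zeta/\xi_l)\cdots R_{a,m+1}(\zeta/\xi_{m+1}).$$
When all $\xi_j=1$, the limits as $l\to\infty$, taken as power series in $z-1$, define the homogeneous operators. With modes normalized as in [8], they are
$$\mathsf t^*(z)=\sum_{p\ge1}(z-1)^{p-1}\mathbf t_p^*,\qquad \mathsf b^*(z)=z\sum_{p\ge1}(z-1)^{p-1}\mathbf b_p^*,\qquad \mathsf c^*(z)=z\sum_{p\ge1}(z-1)^{p-1}\mathbf c_p^*.$$
The annihilation operators are given by $C=\sum_{p\ge0}(z-1)^{-p}\mathbf c_pX$ and $\mathbf b_p=-\tilde{\mathbf c}_p$.

**(K4) Commutation relations** [2, 5]. On the homogeneous chain, the $\mathbf t_p^*$ are central and the $\mathbf b_p^*,\mathbf c_p^*$ all anticommute. For $p\ge1$, the operators $\mathbf b_p$ and $\mathbf c_p$ act on $\pi(\mathcal F)$ as $\partial/\partial\mathbf b_p^*$ and $\partial/\partial\mathbf c_p^*$.

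## 3. Denominators

**Lemma 3.1.** *Let $X\in E_m^r$ be a matrix unit and put $\mu=yq^{-2r-1}$.*

(a) *The function $Q\prod_j(1-z/x_j)$ is a finite sum $\sum_{k\le2r+1}\langle k\rangle^{-1}Q_k$, where the entries of $Q_k$ are Laurent polynomials in $q,y,\zeta,\xi_j$.*

(b) *As $\zeta\to0$, we have $Q=\zeta^{-2r-1}\bigl((1-\mu^2)^{-1}q^{-2S}X+O(z)\bigr)$.*

(c) *As $\zeta\to\infty$, we have $Q=O(\zeta^{-1})$.*

*Proof.* Move all factors $q^{-\sigma_j^3D}$ in $T_A$ to the right. This only multiplies $\mathbf a$ and $\mathbf a^*$ by powers of $q^{\sigma_j^3}$, and it gives $T_A=M'q^{-2SD}$. Since $X$ has spin $r$,
$$Q=\zeta^{-2r-1}\operatorname{Tr}_A\bigl(M'\mu^{2D}q^{-2S}XM'^{-1}\bigr).\tag{4}$$
By (1), the entries of $M'$ and of $\prod_j(1-z/x_j)M'^{-1}$ are polynomials in $\mathbf a,\mathbf a^*,q^{2D}$. So only the traces $(1-\mu^2q^{2i})^{-1}$ with $i\ge0$ occur. Each is a monomial divided by $\langle2r+1-i\rangle$, which proves (a). Part (b) holds because $M'=1$ at $\zeta=0$.

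For (c), consider basis vectors on which $S$ has eigenvalues $S_1$ and $S_2$. By (1), the entry of $T_A^{\pm1}$ between them is $O(\zeta^{\pm(m+S_1+S_2)})$. Both $X$ and $Q$ have spin $r$, so the trace is $O(\zeta^{2r})$. ∎

The regularity on the diagonals in the next lemma is known [2, Lemma 3.8]. We give a proof because we need to know all the denominators.

**Lemma 3.2.** *Put $\xi_{m+1}=\zeta$. On $E_m^r$:*

- *the entries of $g_a^{\mathsf t}$ lie in $\mathcal A_{m+1}$;*
- *the entries of $g_a^{\mathsf b}$ lie in $\mathcal A_{m+1}[\langle k\rangle^{-1}:k\le2r+1]$;*
- *the entries of $g_a^{\mathsf c}$ lie in $\mathcal A_{m+1}[\langle k\rangle^{-1}:k\ge2r-1]$.*

*The entries of $X\mapsto C\prod_j(z-x_j)$ are polynomials in $z$ over $\mathcal A_m[\langle k\rangle^{-1}:k\in\mathbb Z]$.*

*Proof.* The claim for $\mathsf t$ is clear. The claim for $\mathsf c$ follows from that for $\mathsf b$, because $y\to1/y$ sends $\langle k\rangle$ to $-\langle-k\rangle$. Below, residues are taken with the measure $dz/z$.

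*The Laurent part.* The off-diagonal entries of $\mathbb T_a$ vanish at $\zeta=0$ and $\zeta=\infty$. By Lemma 3.1, $K=O(z^{-r})$ at $0$ and $K(\infty)=0$. Let $K=\sum_i\kappa_iz^{-i}$ be the expansion at $0$. We have $\psi(\infty)=-\psi(0)=\frac12$ and $(z^{-i})^+-(z^{-i})^-=\langle2i\rangle z^{-i}$. Hence
$$f_{\rm L}=0\quad(r<0),\qquad f_{\rm L}=\frac{\kappa_0}{2\langle0\rangle}+\sum_{i=1}^r\frac{\kappa_iz^{-i}}{\langle2i\rangle}\quad(r\ge0).\tag{5}$$
These denominators are among those allowed.

*The residues.* Since $\operatorname{Tr}_a(1-P_{am})=1$, a dimension count gives
$$(1-P_{am})(E_m\otimes\operatorname{End}V_a)=(1-P_{am})E_m\cong E_m,\tag{6}$$
where the isomorphism is $\operatorname{Tr}_a$. The same holds with $1-P_{am}$ on the right.

Let $Y$ be the residue of $Q$ at $\zeta=\xi_m$. The residue of $\mathbb T_aQ$ at $\zeta=q^{-1}\xi_m$ lies in (6), and by (K1) its trace is $yY$. It therefore equals $y(1-P_{am})Y$. Likewise, the residue at $\zeta=q\xi_m$ equals $y^{-1}Y(1-P_{am})$. Comparing with (2), we get
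$$C_m+f_m=-\sigma_m^+Y,\qquad C_m-f_m=-Y\sigma_m^+.\tag{7}$$
The other $C_j$ and $f_j$ are obtained from these by (K2). With Lemma 3.1(a), this proves the lemma except for possible denominators $x_i-x_j$.

*The diagonals.* First let $i,j\le m$. The functions $C$ and $f-f_{\rm L}$ equal
$$\frac1{4\pi \mathrm i}\oint\psi(z/x)\,(K^-\pm K^+)(x)\,\frac{dx}x,$$
with the upper and lower sign respectively. The contour encloses $x_1,\dots,x_m$ and no other pole. It is not pinched at a generic point of $x_i=x_j$, so there is no pole along that divisor.

It remains to treat $z=x_j$. By (K2) and parity we may take $\zeta=\xi_m$. The pole of $g_a^{\mathsf b}X$ there is at most simple, and by (7) its residue is
$$\mathbb T_a[\sigma_m^+,Y]-[\sigma_a^+,\mathbb T_aY].$$
This vanishes, because $R(1)=P$ gives $T_a\sigma_m^+=\sigma_a^+T_a$ at $\zeta=\xi_m$. ∎

## 4. The elements $H_w$

For a word $w=w_1\cdots w_n$ and $l\ge n$, put
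$$\Psi_{l,w}(z_1,\dots,z_n\,|\,\xi)=(w_n)_l^*(z_n)\cdots(w_1)_l^*(z_1)\,1\in E_l.$$
By Lemma 3.2, its denominators over $\mathbb K$ are products of monomials and of factors $z_i-q^{\pm2}x_j$ and $x_i-q^2x_j$. By (K3) and $R(1)=P$,
$$\Phi_w(\xi):=g_n^{w_n}(\xi_n)\cdots g_1^{w_1}(\xi_1)\,1=\Psi_{l,w}(x_1,\dots,x_n\,|\,\xi)\in E_n.\tag{8}$$

The next two lemmas are a form of the "Russian doll" principle of [2, 6].

**Lemma 4.1.** *Let $\mathfrak m$ be the maximal ideal of a power series ring over $\mathbb K$, and let $\zeta,\xi_j\in1+\mathfrak m$. Let $X\in E_m$ and $l\ge m+N$. Modulo $\mathfrak m^N$, the operator $U(g_a^vX)U^{-1}$ of (K3) lies in $E_{m+N}$, equals $v_l^*(z)X$, and depends neither on $l$ nor on the $\xi_j$ with $j>m+N$.*

*Proof.* We claim that after the first $i$ conjugations the operator has the form $X'+X''$, with $X'\in E_{m+i}$ and $X''\in\mathfrak m^i(E_{m+i}\otimes\operatorname{End}V_a)$. For $i=0$ this follows from Lemma 3.2. All later conjugations fix $X'$. Since $R\equiv P$ modulo $\mathfrak m$, the next conjugation sends $X''$ into $E_{m+i+1}$ modulo $\mathfrak m^{i+1}$. This proves the claim, and the case $i=N$ gives the lemma. ∎

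For $\tau\in S_n$, define the word $\tau w$ by $(\tau w)_{\tau(i)}=w_i$.

**Lemma 4.2.** *We have*
$$\Psi_{l,w}(x_{\tau(1)},\dots,x_{\tau(n)}\,|\,\xi)=\pm\Phi_{\tau w}(\xi),$$
*where the sign is that of the permutation induced on the letters $\mathsf b,\mathsf c$. In particular, $\pm\Phi_{\tau w}(\xi)$ is obtained from $\Phi_w(\xi_{\tau(1)},\dots,\xi_{\tau(n)})$ by conjugation with a matrix invertible over $\mathcal A_n$.*

*Proof.* By (K2) and (8), the left side is such a conjugate of $\Phi_w(\xi_{\tau(1)},\dots,\xi_{\tau(n)})$. So the difference of the two sides is a rational function of $\xi_1,\dots,\xi_n$ that does not depend on $l$.

Let $\mathfrak m$ be the maximal ideal of $\mathbb K[[\xi_1-1,\dots,\xi_n-1]]$. Take $l=nN+n$, and for $\theta\in(1+\mathfrak m)^l$ put
$$Z(\theta)=\Psi_{l,w}(x_{\tau(1)},\dots,x_{\tau(n)}\,|\,\theta)\mp\Psi_{l,\tau w}(x_1,\dots,x_n\,|\,\theta).$$
Applying Lemma 4.1 $n$ times shows that $Z(1,\dots,1,\xi_1,\dots,\xi_n)$ is congruent modulo $\mathfrak m^N$ to the same expression on the infinite homogeneous chain. That expression vanishes by (K4). By (K2), $Z(\xi_1,\dots,\xi_n,1,\dots,1)\equiv0$ as well. This is the difference in question, and $N$ is arbitrary. ∎

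Let $S_n$ act on functions by $(\tau F)(z)=F(z_{\tau(1)},\dots,z_{\tau(n)})$. For the simple transpositions $s_i$, put $\partial_i=(z_i-z_{i+1})^{-1}(1-s_i)$. For a reduced decomposition $\tau=s_{i_1}\cdots s_{i_p}$, put $\partial_\tau=\partial_{i_1}\cdots\partial_{i_p}$.

We need two standard facts [9, Ch. II]. First,
$$\partial_\tau=\pm\prod_{\substack{i<j\\ \tau^{-1}(i)>\tau^{-1}(j)}}(z_i-z_j)^{-1}\;\tau+(\text{terms with shorter permutations}),\tag{9}$$
and all coefficients are rational linear combinations of products of $p$ factors $(z_i-z_j)^{-1}$. Second, for the longest permutation, $\partial_\tau$ is antisymmetrization followed by division by the Vandermonde product.

Order the letters by $\mathsf o<\mathsf t<\mathsf b<\mathsf c$. Let $\bar w$ be the increasing rearrangement of $w$, and let $n_v$ be the number of letters $v$ in $w$. Let $\tau_w$ be the permutation with $\tau_w\bar w=w$ that increases on the $\mathsf o$- and $\mathsf t$-blocks of $\bar w$ and decreases on its $\mathsf b$- and $\mathsf c$-blocks. Define
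$$H_w=\frac1{n_{\mathsf b}!\,n_{\mathsf c}!}\,\partial_{\tau_w}\Psi_{l,\bar w}(z\,|\,\xi)\Big|_{z_1=x_1,\dots,z_n=x_n},\tag{10}$$
$$\operatorname{Inv}(w)=\{(i,j):i<j,\text{ and }w_i>w_j\text{ or }w_i=w_j\in\{\mathsf b,\mathsf c\}\}.$$

**Lemma 4.3.** *The element $H_w$ has no pole along $x_i=x_j$, and*
$$H_w=\pm\prod_{(i,j)\in\operatorname{Inv}(w)}(x_i-x_j)^{-1}\,\Phi_w+\sum_{w'}c_{w'}\Phi_{w'}.\tag{11}$$
*Here $w'$ runs over the rearrangements of $w$ with $|\operatorname{Inv}(w')|<|\operatorname{Inv}(w)|$. Each $c_{w'}$ is a rational linear combination of products of $|\operatorname{Inv}(w)|$ factors $(x_i-x_j)^{-1}$. In particular, $H_w$ lies in $E_n$ and does not depend on $l$.*

*Proof.* The first assertion follows from the list of denominators of $\Psi_{l,\bar w}$, since divided differences create no poles along $z_i=z_j$.

Write $\tau_w=\tau'\omega$, where $\omega$ reverses the $\mathsf b$-block and the $\mathsf c$-block, and $\tau'$ is the shortest permutation taking $\bar w$ to $w$. Then $\partial_{\tau_w}=\partial_{\tau'}\partial_\omega$.

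For distinct $x_j$, formula (10) involves only the values of $\Psi_{l,\bar w}$ at permutations of $(x_1,\dots,x_n)$. By Lemma 4.2, these values are antisymmetric in each of the two blocks. So $\partial_\omega/(n_{\mathsf b}!n_{\mathsf c}!)$ simply divides them by the two Vandermonde products. Now apply (9) to $\tau'$ and use Lemma 4.2 again. ∎

Put $\chi=u+2+u^{-1}$, so that $\sum_sd_n^su^s=\chi^n$. For a fixed pair $i<j$, let $I_n^s$ be the number of words of length $n$ and spin $s$ with $(i,j)\in\operatorname{Inv}(w)$. Listing the eight possible pairs $(w_i,w_j)$ gives
$$\sum_sI_n^su^s=\bigl((u-u^{-1})^2+2\chi\bigr)\chi^{n-2}.\tag{12}$$
By (11),
$$\mathcal D_n^s:=\det(\Phi_w)_{s(w)=s}=\pm\prod_{i<j}(x_i-x_j)^{I_n^s}\,\det(H_w)_{s(w)=s}.\tag{13}$$

## 5. Proof of Theorem 3

### Adding one site

Put $m=n-1$, $V_a=V_n$ and $\zeta=\xi_n$. Consider the map
$$G_n^s=(g_a^{\mathsf o},g_a^{\mathsf t},g_a^{\mathsf b},g_a^{\mathsf c}):E_m^s\oplus E_m^s\oplus E_m^{s-1}\oplus E_m^{s+1}\longrightarrow E_n^s.$$
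By (8),
$$\mathcal D_n^s=\pm\prod_{j=1}^n\prod_r(\det G_j^r)^{d_{n-j}^{s-r}}.\tag{14}$$
Define weights by
$$\mathrm{wt}(\mathsf o,r)=1,\quad \mathrm{wt}(\mathsf t,r)=2\langle2r\rangle,\quad \mathrm{wt}(\mathsf b,r)=2y^{-1}q^{r+1},\quad \mathrm{wt}(\mathsf c,r)=2yq^{-r}\langle2r-1\rangle.$$

**Proposition 5.1.** *With $\nu=d_m^{s-1}+d_m^{s+1}$,*
$$\det G_n^s=\pm\prod_v\mathrm{wt}\bigl(v,s-s(v)\bigr)^{d_m^{s-s(v)}}\cdot\zeta^{-\nu}\prod_{j=1}^m\frac{(z^{-1}-x_j^{-1})^{I_n^s}}{\bigl((z^{-1}-q^2x_j^{-1})(z^{-1}-q^{-2}x_j^{-1})\bigr)^{d_m^s}}.\tag{15}$$

*Proof.* We use induction on $n$ and regard $\det G_n^s$ as a rational function of $\zeta$.

*Zeros.* By induction, the factors of (14) with $j<n$ are nonzero, and they do not involve $\zeta$. By (13) and Lemma 4.3, $\det G_n^s$ therefore vanishes to order at least $I_n^s$ at $\zeta=\pm\xi_j$.

*Column operations.* In the $\mathsf t$-, $\mathsf b$- and $\mathsf c$-columns, the map $\mathbb T_a$ has the same twist $\eta=yq^{-s}$. For $\mathsf c$ this uses $\mathbb J\mathbb T_a^{1/\eta}\mathbb J=\mathbb T_a^\eta$. Terms of the form $X'+\mathbb T_aX''$ with $X',X''\in E_m^s$ are combinations of the $\mathsf o$- and $\mathsf t$-columns. They may thus be dropped from the $\mathsf b$- and $\mathsf c$-columns. This removes every term of (3) that contains $f$.

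For a $2\times2$ matrix $Z$ we have $\sigma^+Z+Z\sigma^+=\operatorname{Tr}(\sigma^+Z)+\sigma^+\operatorname{Tr}Z$. By (K1),
$$\sigma_a^+\mathbb T_aQ+(\mathbb T_aQ)\sigma_a^+=K+\sigma_a^+(Q^++Q^-).$$
Since $K\in E_m^s$, we may replace $g_a^{\mathsf b}X$ by either of
$$2\bigl((\mathbb T_aQ)\sigma_a^+-\sigma_a^+Q^-\bigr),\qquad 2\bigl(\sigma_a^+Q^+-\sigma_a^+\mathbb T_aQ\bigr),\tag{16}$$
and $g_a^{\mathsf c}$ by the corresponding spin-reversed map, without changing the determinant.

*Poles.* By Lemma 3.2, the poles other than $0$ and $\infty$ lie at $z=q^{\pm2}x_j$. We claim that they have order at most $d_m^s$. By (K2) and parity, it suffices to treat $\zeta=q^{\pm1}\xi_m$.

At $\zeta=q^{-1}\xi_m$, use the first form in (16). Both $Q$ and $Q^-$ are regular there. So every column has at most a simple pole, with residue in the right ideal $(1-P_{am})E_n$. This includes the $\mathsf c$-columns, since $\mathbb J$ preserves that ideal. By (6), the spin $s$ part of the ideal has dimension $d_m^s$. The residue matrix thus has rank at most $d_m^s$, which proves the claim at this point. At $\zeta=q\xi_m$, use the second form in (16) and the left ideal $E_n(1-P_{am})$.

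*Infinity.* The map $\mathbb T_a$ is bounded at $\infty$. By (16) and Lemma 3.1(c), $\det G_n^s=O(\zeta^{-\nu})$.

*Zero.* At $\zeta=0$, the map $\mathbb T_a^\eta$ acts on spin $r$ as multiplication by $(\eta q^{-r})^{\sigma_a^3}$. So the $\mathsf o$- and $\mathsf t$-columns become diagonal in $V_a$ and contribute $\pm(2\langle2s\rangle)^{d_m^s}$.

By Lemma 3.1(b), either expression in (16) has leading term
$$-2y^{-1}q^{2r+1}\zeta^{-2r-1}\,\sigma_a^+q^{-2S}X,\qquad r=s-1.$$
The map $X\mapsto q^{-2S}X$ on $E_m^r$ has determinant $q^{-rd_m^r}$. Indeed, transposition composed with $\mathbb J$ permutes the matrix units of spin $r$, and it replaces the row spin $S_1$ by $r-S_1$.

Hence the $\mathsf b$-columns contribute $\pm\bigl(\mathrm{wt}(\mathsf b,s-1)\zeta^{-2s+1}\bigr)^{d_m^{s-1}}$. By spin reversal, the leading terms of the $\mathsf c$-columns lie in $\sigma_a^-E_m$ and contribute $\pm\bigl(\mathrm{wt}(\mathsf c,s+1)\zeta^{2s+1}\bigr)^{d_m^{s+1}}$. So $\zeta^{-\epsilon}\det G_n^s$ tends, up to sign, to the product of weights in (15). Here $\epsilon$ is as in Theorem 3.

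*Conclusion.* Take the coefficient of $u^s$ in
$$(u-u^{-1})\,u\frac{d}{du}\chi^m=m(u-u^{-1})^2\chi^{m-1}.$$
By (12), this gives $(s-1)d_m^{s-1}-(s+1)d_m^{s+1}=m(I_n^s-2d_m^s)$, where the right side is read as $0$ for $m=0$. Equivalently,
$$\epsilon=-\nu-2m(I_n^s-2d_m^s).\tag{17}$$
So the $\zeta$-dependent factor in (15) is $\zeta^\epsilon(1+O(z))$ at $0$. The quotient of $\det G_n^s$ by that factor has no pole on the projective line. It is therefore constant, and we have just computed its value at $0$. ∎

### The full determinant

Insert (15) into (14). Multiplying generating functions by $\chi^{n-j}$ gives
$$\sum_rd_{n-j}^{s-r}I_j^r=I_n^s\quad(j\ge2),\qquad\sum_rd_{n-j}^{s-r}d_{j-1}^{r+i}=d_{n-1}^{s+i}.$$
Together with (17), this shows that the part of $\mathcal D_n^s$ depending on the $\xi_j$ is
$$(\xi_1\cdots\xi_n)^\epsilon\prod_{i<j}\frac{(x_i-x_j)^{I_n^s}}{\bigl((x_i-q^2x_j)(x_i-q^{-2}x_j)\bigr)^{d_{n-1}^s}}.$$

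View a word of spin $s$ as a path from $0$ to $s$ with heights $r_j=s(w_1\cdots w_j)$. The remaining part of $\mathcal D_n^s$ is $\pm\prod_w\prod_j\mathrm{wt}(w_j,r_{j-1})$. We evaluate its three kinds of factors.

The exponent of $2$ is the total number of letters other than $\mathsf o$, which is $n(d_n^s-d_{n-1}^s)$.

A step $r\to r+1$ carries the monomial $y^{-1}q^{r+1}$, and the reverse step carries its inverse. So each path contributes $y^{-s}q^{s(s+1)/2}$.

The exponent of $\langle k\rangle$ is $\sum_{i+j=n-1}d_i^rd_j^{r'}$. Here $r'=s-r$ if $k=2r$, and $r'=s+1-r$ if $k=2r-1$. In both cases $|r|+|r'|=\max(|r+r'|,|r-r'|)=\ell$. With $t=\theta/(1+\theta)^2$, we have the classical expansion
$$\sum_id_i^rt^i=\theta^{|r|}\frac{1+\theta}{1-\theta}.$$
So the exponent is the coefficient of $t^{n-1}$ in
$$\theta^\ell\Bigl(\frac{1+\theta}{1-\theta}\Bigr)^2=\sum_{h\ge\ell}(\theta^h+\theta^{h+1})\frac{1+\theta}{1-\theta}.$$
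This coefficient is $\sum_{h\ge\ell}(d_{n-1}^h+d_{n-1}^{h+1})=e_k(n,s)$. By (13), the determinant formula of Theorem 3 follows.

### Absence of poles in $y$

The spaces $E_n^{\pm n}$ are one-dimensional. The formula for $\mathcal D_n^{\pm n}$ therefore shows that $\Phi_{\mathsf b\cdots\mathsf b}$ and $\Phi_{\mathsf c\cdots\mathsf c}$ have entries in $\mathcal A_n$.

Let $w$ have spin $s$. First rearrange it so that all letters $\mathsf c$ come first, followed by all letters $\mathsf b$. The initial block contributes no denominator $\langle k\rangle$. After it, $g^{\mathsf b}$ acts only on spins $r\le s-1$. By Lemmas 3.2 and 4.2, the entries of $\Phi_w$ lie in
$$\mathcal A_n[\langle k\rangle^{-1}:k\le2s-1].$$
Now put all letters $\mathsf b$ first instead. Then $g^{\mathsf c}$ acts only on spins $r\ge s+1$, so the entries also lie in
$$\mathcal A_n[\langle k\rangle^{-1}:k\ge2s+1].$$
The ring $\mathcal A_n$ is factorial, and no two of the $\langle k\rangle$ have a common prime factor. So the entries of $\Phi_w$ lie in $\mathcal A_n$. By Lemma 4.3, so do those of $H_w$. This proves Theorem 3. ∎

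## 6. The homogeneous chain

**Proof of Theorem 1.** Define
$$h_w=\frac1{n_{\mathsf b}!\,n_{\mathsf c}!}\,\partial_{\tau_w}\bigl(\bar w_n^*(z_n)\cdots\bar w_1^*(z_1)\bigr)\Big|_{z_1=\dots=z_n=1}\in\mathcal F.$$
This involves only finitely many Taylor coefficients. Taking $l$ large in (10) and using Lemma 4.1, we get $\pi(h_w)=H_w|_{\xi=1}$. By Theorem 3, these elements form a basis of $E_n$ over $\mathbb K$. Their entries lie in the ring in (a), and their determinant is as in (b).

By Theorem 0, $\pi$ is injective on $\mathcal F\otimes\mathbb K$. So both $\{h_w\}$ and $\mathcal B_n$ are $\mathbb K$-bases of $\pi^{-1}(E_n)$. Both are contained in $\mathcal F$, so both are $\mathbb Q$-bases of
$$\mathcal F_n=\mathcal F\cap\pi^{-1}(E_n).$$
In each spin they therefore differ by an invertible rational matrix. This proves (b).

For $\phi\in\mathcal F$, the operator $\pi(\phi)$ is supported in some interval $[1-n,n]$. Hence $\mathcal F$ is the increasing union
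$$\mathcal F=\bigcup_n(\mathbf t_1^*)^{-n}\mathcal F_{2n}.\tag{18}$$
Every fermionic monomial is thus a rational linear combination of shifts of the $\pi(h_w)$. This proves (a). ∎

**Proof of Theorem 2(a) and (b).** By Theorem 1, $\pi(\mathcal B_n^s)$ is a basis exactly when $\langle k\rangle\ne0$ for every $k$ with $e_k(n,s)>0$.

For $s=0$ these are the $k$ with $|k|\le n-1$. As $s$ varies, the even values that occur are those with $|k|\le2n-2$, and the odd values are those with $-2n+1\le k\le2n-3$. This proves (a). Part (b) follows from (a) and (18). ∎

## 7. Failure of completeness at resonances

We prove Theorem 2(c). Fix $q$ with $q^2\ne1$, and let $y_0^2\in q^{2\mathbb Z}$. Linear dependence at $y=y_0$ follows from Theorem 2(a). Failure to span needs a separate argument, because an operator in $E_n$ might a priori be the image of an element outside $\mathcal F_n\otimes\mathbb C$.

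### The case $y_0^2\ne1$

We first remove the genericity assumption from [1, Lemma 2.1]. The idea of using simple Matsubara data as test functionals comes from [7].

**Lemma 7.1.** *If $q^2\ne1$ and $y^2\ne1$, no nonzero polynomial in $\mathbf t_1^*,\mathbf t_2^*,\dots$ annihilates $\Omega$.*

*Proof.* We use the following result [4, Lemma 3.1]. On a finite auxiliary chain, take a left eigenvector of the transfer matrix with twist $yq^\kappa$ and a right eigenvector of the one with twist $q^\kappa$. Assume that their pairing is nonzero and that both eigenvalues are nonzero at $z=1$. Let $\rho(z)$ be the ratio of the first eigenvalue to the second. Then there is a linear functional $Z$ on $\mathcal W^0$ with
$$Z(\Omega)=1,\qquad Z(\mathsf t^*(z)X)=2\rho(z)Z(X).$$

Take $N$ auxiliary spins $\frac12$, and use the vector with all spins up on both sides. This gives
$$\rho=\frac{y+y^{-1}B}{1+B},\qquad B(z)=\theta_0\prod_{i=1}^N\frac{z-\theta_i}{q^2z-\theta_i},$$
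with arbitrary generic $\theta_0,\dots,\theta_N$. A polynomial annihilating $\Omega$ must vanish on the Taylor coefficients of $2\rho$ at $z=1$. So it suffices to show that, for each $N$, the first $N+1$ coefficients fill a set with nonempty interior.

Since $y^2\ne1$, the Möbius map $B\mapsto\rho$ is invertible, so we may consider $\log B$ instead. Its constant term is adjusted by $\theta_0$. For $j\ge1$, its $j$-th coefficient is a nonzero multiple of $\sum_{i=1}^N\varphi_j(\theta_i)$, where
$$\varphi_j(\theta)=(1-\theta)^{-j}-(1-q^{-2}\theta)^{-j}.$$
Since $q^2\ne1$, the derivatives $\varphi_1',\dots,\varphi_N'$ have poles of distinct orders at $\theta=1$. They are therefore linearly independent, and the Jacobian $\det(\varphi_j'(\theta_i))$ is not identically zero. ∎

Keep $q$ fixed and let $y$ vary. Let $\mathcal R$ be the local ring of $\mathbb C[y]$ at $y_0$, and put $\varepsilon=y-y_0$. Let $\mathbf W=\bigoplus_s\mathbf W^s$ be the module of quasi-local operators with entries in $\mathcal R$. By Theorem 1(a), $\pi(\mathcal F\otimes\mathcal R)\subset\mathbf W$.

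The operators $\varepsilon\mathbf b_p$ and $\varepsilon\mathbf c_p$ preserve $\mathbf W$. Indeed, by Lemma 3.1(a), (7) and (K2), the map $X\mapsto C$ has at most simple poles in $y\in\mathbb C^\times$ for generic $\xi$. By the last assertion of Lemma 3.2, this remains true at $\xi=1$. Spin reversal and translation invariance give the rest.

Suppose that the monomials span $\mathcal W^0$ at $y_0$. By iteration,
$$\mathbf W^0\subset\pi(\mathcal F\otimes\mathcal R)+\varepsilon^N\mathbf W^0\qquad\text{for all }N.$$
A product $\mathbf A$ of $N$ annihilation operators preserves $\pi(\mathcal F\otimes\mathcal R)$ by (K4), and it maps $\varepsilon^N\mathbf W$ into $\mathbf W$. Hence $\mathbf A\mathbf W^0\subset\mathbf W$.

By linear dependence, there is a nonzero $\phi\in\mathcal F\otimes\mathbb C$ of spin $0$ with $\pi(\phi)\in\varepsilon\mathbf W^0$. Then $\mathbf A\pi(\phi)\in\varepsilon\mathbf W$. Choose $\mathbf A$ to remove the factors of an exterior monomial of maximal degree occurring in $\phi$. We obtain a nonzero element of $\mathbb C[(\mathbf t_1^*)^{\pm1},\mathbf t_2^*,\dots]$ that annihilates $\Omega$ at $y_0$. After multiplication by a power of $\mathbf t_1^*$, this contradicts Lemma 7.1.

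### The case $y_0^2=1$

Let $Z_\pm$ be the diagonal matrix element on the vector with all spins $\pm$, including the spin in $V_a$ when it is present. These functionals are invariant under conjugation by $R$ and $P$. On $\mathcal W^0$, put $Z_\pm(\Omega\mathcal O)=Z_\pm(\mathcal O)$.

We first compute over $\mathbb K$. By Lemma 4.1, $Z_\pm(v^*(z)X)=Z_\pm(g_a^vX)$ whenever $X\in E_m$ and the result has spin $0$. The shift multiplies $Z_\pm$ by $y^{\pm1}$. It follows that
$$Z_\pm(\mathsf t^*(z)X)=2y^{\pm1}Z_\pm(X)\qquad(X\in\mathcal W^0).\tag{19}$$

Now let $X\in E_m^{-1}$, with generic inhomogeneities. By (5), (7) and (K2), we have $Z_\pm(f)=\pm Z_\pm(C)$. Then (2) and (3) give
$$Z_\pm(g_a^{\mathsf b}X)=Z_\pm\bigl(f^++f^--2y^{\pm1}f\mp K\bigr)=Z_\pm(C^--C^+)\mp Z_\pm(2y^{\pm1}C+\bar C).$$
The last term is a linear combination of the $\psi(z/x_j)$. It must vanish, because the other terms are regular at $z=x_j$. Setting $\xi=1$, we get
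$$Z_\pm(\mathsf b^*(z)X)=Z_\pm(C^--C^+).$$

Since $C(0)+C(\infty)=0$, the function $C^--C^+$ is a linear combination of the $\mathbf c_pX$ with $p\ge1$. So $Z_+$ and $Z_-$ satisfy the same recursion. By (K4) and induction on the degree, they agree on all spin $0$ monomials in $\mathbf b^*$ and $\mathbf c^*$ alone.

By Theorem 1(a), this identity specializes to $(q,y_0)$. Since $y_0=y_0^{-1}$, equation (19) shows that $Z_+=Z_-$ on all spin $0$ fermionic monomials. But $Z_\pm(\Omega\sigma_1^3)=\pm1$, so $\Omega\sigma_1^3$ is not in their span. This completes the proof of Theorem 2. ∎

## 8. The isotropic limit

We prove Theorem 4 with the normalization
$$\widehat H_w=\hbar^{|\operatorname{Inv}(w)|-\delta(w)}H_w,\qquad\delta(w)=\sum_{i<j}s(w_i)s(w_j).$$
Put $z=1+\hbar\lambda$, and at first let $y,\lambda,\lambda_j$ be generic. Then $\mathbb T_a=O(1)$ as $\hbar\to0$. We claim that $g_a^{\mathsf b}=O(\hbar^r)$ on spin $r$.

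Write $\mathbf a=\hbar\hat{\mathbf a}$ and $\mathbf n=\mathbf a^*\hat{\mathbf a}=(1-q^{2D})/\hbar$, so that $\hat{\mathbf a}\mathbf a^*=q^2\mathbf n-1$. By (1), $M=\operatorname{diag}(\hbar,1)\widehat M$, where the entries of $\widehat M^{\pm1}$ are polynomials in $\hat{\mathbf a},\mathbf a^*$ with coefficients $O(1)$. Moreover,
$$\operatorname{Tr}_A(\mu^{2D}\mathbf n^j)=\hbar^{-j}\sum_i(-1)^i\binom ji(1-\mu^2q^{2i})^{-1}=O(1),$$
since the sum is a $j$-th finite difference with step $O(\hbar)$. By (4), $Q=\hbar^S\,O(1)\,\hbar^{-S}=O(\hbar^r)$. Hence $K=O(\hbar^r)$.

The residues $f_j,C_j,\bar C_j$ are then $O(\hbar^{r+1})$, while the functions $\psi$ in (2) are $O(\hbar^{-1})$. So $f-f_{\rm L}$ and $f_{\rm L}^+-f_{\rm L}^-$ are $O(\hbar^r)$.

By (5), $f_{\rm L}$ lies in the span of the functions $z^{-r}\lambda^j$ with $0\le j\le r$. In this basis, the map $F\mapsto F^+-F^-$ tends to a triangular matrix with diagonal entries $y-y^{-1}\ne0$. So $f_{\rm L}=O(\hbar^r)$ as well, and the claim follows from (3).

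By spin reversal, $g_a^{\mathsf c}=O(\hbar^{-r})$ on spin $r$. Therefore $\Phi_w=O(\hbar^{\delta(w)})$, and (11) gives $\widehat H_w=O(1)$.

The entries of $H_w$ lie in $\mathcal A_n$, and $x_i-q^2x_j=\hbar(\lambda_i-q^2\lambda_j-1)$. So, near any point allowed in Theorem 4, the only possible polar divisor of $\widehat H_w$ is $\hbar=0$. We have just excluded it. Hence $\widehat H_w$ is holomorphic there, and the limits exist.

Finally, (12) gives
$$\sum_{s(w)=s}|\operatorname{Inv}(w)|=\binom n2I_n^s,\qquad\sum_{s(w)=s}\delta(w)=\binom n2\bigl(I_n^s-2d_{n-1}^s\bigr).$$
Also $\sum_ke_k(n,s)=n(d_{n-1}^s+d_{n-1}^{s+1})$, since this sum counts all letters $\mathsf t$ and $\mathsf c$ in the words of spin $s$. Theorem 3 now yields
$$\lim_{\hbar\to0}\det(\widehat H_w)_{s(w)=s}=\pm\frac{2^{\,n(d_n^s-d_{n-1}^s)}\,y^{-sd_n^s}\,(y-y^{-1})^{n(d_{n-1}^s+d_{n-1}^{s+1})}}{\prod_{i<j}\bigl((\lambda_i-\lambda_j)^2-1\bigr)^{d_{n-1}^s}}.$$
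This is nonzero for every $s$ exactly when $y^2\ne1$. ∎

## References

[1] H. Boos, M. Jimbo, T. Miwa, F. Smirnov, *Completeness of a fermionic basis in the homogeneous XXZ model*, J. Math. Phys. 50 (2009) 095206; arXiv:0903.0115.

[2] H. Boos, M. Jimbo, T. Miwa, F. Smirnov, Y. Takeyama, *Hidden Grassmann structure in the XXZ model II: creation operators*, Commun. Math. Phys. 286 (2009) 875–932; arXiv:0801.1176.

[3] H. Boos, M. Jimbo, T. Miwa, F. Smirnov, Y. Takeyama, *Fermionic basis for space of operators in the XXZ model*, PoS(Solvay)015; arXiv:hep-th/0702086.

[4] M. Jimbo, T. Miwa, F. Smirnov, *Hidden Grassmann structure in the XXZ model III: introducing the Matsubara direction*, J. Phys. A 42 (2009) 304018; arXiv:0811.0439.

[5] M. Jimbo, T. Miwa, F. Smirnov, *Fermions acting on quasi-local operators in the XXZ model*, in: Symmetries, Integrable Systems and Representations, Springer Proc. Math. Stat. 40 (2013) 243–261.

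[6] M. Jimbo, T. Miwa, F. Smirnov, *Creation operators for the Fateev–Zamolodchikov spin chain*, arXiv:1402.6893.

[7] P. Di Francesco, F. Smirnov, *OPE for XXX*, arXiv:1711.04123.

[8] F. Göhmann, R. Kleinemühl, A. Weiße, *Fourth-neighbour two-point functions of the XXZ chain and the Fermionic basis approach*, arXiv:2104.10071.

[9] I. G. Macdonald, *Notes on Schubert Polynomials*, LaCIM, Université du Québec à Montréal, 1991.
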